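\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sy}{sys}

\title{Short homology bases for hyperelliptic surfaces\\ by counting faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buser, Makover and Muetzel proved that a hyperelliptic hyperbolic surface of genus $g \geq 2$ carries $\lceil \frac{2g+2}{3} \rceil$ loops that belong to a basis of its integral homology and satisfy explicit length bounds. We give a short proof of this theorem, in which their pruning algorithm is replaced by a count of the faces of a planar graph. The same count lowers their genus independent bound for $\lceil \lambda \cdot \frac{2}{3} g \rceil$ such loops, $0<\lambda<1$, and hence their bound for period lattice vectors.
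\end{abstract}

\tableofcontents

\section{Introduction}

On a closed hyperbolic surface $S$ of genus $g \geq 2$, comparing the area of an embedded disk with that of $S$ produces a closed geodesic of length $O(\log g)$. It is harder to find many short curves that are topologically independent. For pants decompositions this problem goes back to Bers \cite{be}. For homology it was taken up by Buser and Sarnak \cite{bs}, who showed that short non-separating curves with good collars give short vectors in the period lattice, and so restrict which Abelian varieties can be Jacobians. In terms of the length $\sy_h(S)$ of a shortest non-separating simple closed geodesic, the following general estimate was proved in \cite{bps}.

\begin{thm}[Balacheff--Parlier--Sabourau]
The group $H_1(S,\Z)$ has a basis represented by loops $\alpha_1,\dots,\alpha_{2g}$ with
\[
\ell(\alpha_k) \leq \frac{2^{16}}{\min\{\sy_h(S),1\}} \cdot \frac{\log(2g-k+2)}{2g-k+1} \cdot g .
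\]
\end{thm}

Much more is true for hyperelliptic surfaces. Say that a family of closed curves is a \emph{partial basis} if their classes can be completed to a basis of $H_1(S,\Z)$. The purpose of this article is to give a simple proof of the main result of \cite{bmm}, which is Theorem 1.2 there.

\begin{thm}[Buser--Makover--Muetzel]\label{thm:main}
Every hyperelliptic hyperbolic surface of genus $g \geq 2$ has a partial basis of simple closed geodesics $\alpha_1,\dots,\alpha_\kappa$, where $\kappa = \lceil \frac{2g+2}{3} \rceil$, with
\[
\ell(\alpha_k) \leq 4\log\left(\frac{12(g-1)}{2g+5-3k}+2\right) \quad \text{for } k=1,\dots,\kappa .
\]
\end{thm}

For a fixed proportion of the homology our argument gives the next statement. It appears in \cite[Corollary 1.3]{bmm} with $\frac{6}{1-\lambda}$ in place of $\frac{2}{1-\lambda}$.

\begin{cor}\label{cor:fraction}
Let $0<\lambda<1$. Every hyperelliptic hyperbolic surface of genus $g \geq 2$ has a partial basis of $\lceil \lambda\cdot\frac23 g \rceil$ simple closed geodesics, each of length at most
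\[
N(\lambda) := 4\log\left(\frac{2}{1-\lambda}+2\right).
\]
\end{cor}

The resulting estimate for the Jacobian is Corollary \ref{cor:jac}. For a single curve, genus independent bounds were known earlier: Bavard \cite{ba} treated the systole and Muetzel \cite{mu} the shortest non-separating geodesic. More recently, Buser, Dey, Makover and Muetzel \cite{bdmm1,bdmm2} found short partial bases on translation surfaces. As we do here, they estimate the homology carried by a graph of short arcs through its complement.

Our setting is that of \cite{mu,bmm}: short arcs between the cone points of the quotient sphere are bounded by an area argument and lifted to $S$. From \cite{bmm} we also take the use of curves enclosing an odd number of cone points, the exclusion of empty monogons, the passage from a connected complement to a partial basis, and the final ordering by length.

What changes is how the arcs are found and selected. In \cite{bmm} they come from a stepwise growth of disks. A criterion for their lifts to be non-separating is proved by rerouting paths, and an algorithm with two preliminary steps and six cases then prunes the graph until the criterion holds. We need none of these three stages. In Section \ref{sec:arcs} each cone point is joined to a nearest neighbour. In Section \ref{sec:hom} we see that it is enough to know into how many pieces the lifted arcs cut $S$, and in Section \ref{sec:count} one inequality bounds this number. These sections use only textbook facts about surfaces.

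\section{Short arcs on the quotient sphere}\label{sec:arcs}

From now on $S$ is hyperelliptic with involution $\phi$, and $\Pi : S \to \Sigma = S/\phi$ is the quotient map. It is a double cover of a sphere, branched over a set $W \subset \Sigma$ of $2g+2$ \emph{cone points}. Write $\Sigma = \Hy/\Gamma$, where $\Gamma$ consists of all lifts of $\mathrm{id}_S$ and $\phi$ to the hyperbolic plane. The preimage $\widetilde W \subset \Hy$ of $W$ is closed and discrete, and it is the set of points with non-trivial stabilizer in $\Gamma$.

For each $p \in W$ choose a lift $\tilde p \in \widetilde W$ and a geodesic segment $\tilde\delta_p$ from $\tilde p$ to a nearest point of $\widetilde W \smallsetminus \{\tilde p\}$. Let $2r_p$ be its length and call its image $\delta_p$ in $\Sigma$ an \emph{arc}. As in \cite{bmm}, an arc is an \emph{edge} if its endpoints are different and a \emph{loop} otherwise. If $\delta_p=\delta_q$, this arc is counted once.

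The first part of the following lemma is the familiar planarity of nearest neighbour graphs (compare \cite{epy}).

\begin{lem}\label{lem:arcs}
\begin{enumerate}
\item[i)] The interiors of the arcs are embedded, pairwise disjoint and disjoint from $W$.
\item[ii)] If $j \geq 1$ of the cone points satisfy $r_p \geq r>0$, then $r \leq \log\big(\frac{4(g-1)}{j}+2\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Every $\Gamma$-translate of a segment $\tilde\delta_p$ has the form $[a,b]$, where $b$ is a nearest neighbour of $a$ in $\widetilde W$. Its interior therefore misses $\widetilde W$. Hence, if two different such segments $[a,b]$ and $[a',b']$ share an interior point $x$, they lie on different geodesics. By symmetry assume $d(x,b') \leq d(x,b)$. Then
\[
0 < d(a,b') < d(a,x)+d(x,b') \leq d(a,b),
\]
contrary to the choice of $b$. So different segments have disjoint interiors. Moreover, an element of $\Gamma$ that preserves a segment fixes its midpoint, which is not in $\widetilde W$, and is thus the identity. Projecting to $\Sigma$ gives i).

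ii) The open disks of radius $r$ about all lifts in $\Hy$ of the $j$ points are pairwise disjoint. They project to $j$ disjoint embedded disks in $S$, so that
\[
j \cdot 2\pi(\cosh r-1) \leq \area(S) = 4\pi(g-1).
\]
Now use $r \leq \log(2\cosh r)$.
\end{proof}

Each arc $\delta_p$ has two lifts to $S$, with disjoint interiors, while each cone point has only one. If $\delta_p$ is an edge, the two lifts together form one simple closed curve of length $4r_p$. If $\delta_p$ is a loop, they are two simple closed curves of length $2r_p$. We call these the \emph{curves over} $\delta_p$. Any two of the curves so obtained meet only in points of $\Pi^{-1}(W)$.

\section{Homology of the lifted arcs}\label{sec:hom}

\subsection{A minimal graph in $\Sigma$}

Fix a non-empty set $P \subset W$; for Theorem \ref{thm:main} it will be $W$ itself. Let $\cG$ be a minimal subfamily of $\{\delta_p : p \in P\}$ whose union contains $P$. If $\cG$ has $E$ edges and $L$ loops, then counting endpoints gives
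\begin{equation}\label{eq:cover}
2E+L \geq |P|.
\end{equation}
By Lemma \ref{lem:arcs}, $\cG$ is a graph embedded in the sphere. Its \emph{faces} are the components of $\Sigma \smallsetminus \cG$. By minimality, every arc of $\cG$ has an endpoint lying on no other arc of $\cG$. Thus each loop is disjoint from all the other arcs, and the edges form a forest. The loops cut the sphere into $L+1$ regions, and removing a forest disconnects none of them. Hence \emph{there are $L+1$ faces, each edge borders one face, and each loop borders two}.

\subsection{Its preimage in $S$}

The preimage of a face under $\Pi$ has one or two components. In the second case we call the face \emph{split}.

\begin{lem}\label{lem:split}
A split face contains no cone point, and no arc of $\cG$ borders two split faces.
\end{lem}

\begin{proof}
Going once around a cone point exchanges the two sheets of $\Pi$. The same is then true of any Jordan curve in $\Sigma \smallsetminus W$ that encloses an odd number of cone points, so a face containing such a curve is not split. A small circle about a cone point gives the first claim.

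The second claim needs proof only for a loop. A loop passes through exactly one cone point, so one of its two sides contains an odd number of the remaining $2g+1$. Push the loop slightly into that side. The resulting Jordan curve encloses an odd number of cone points, and it lies in the adjacent face because the loop meets no other arc. That face is not split.
\end{proof}

To extract a partial basis we use a standard fact. Its proof merges faces as in the tree-cotree construction \cite{ep} and then uses dual curves. The second step is proved differently in \cite[Lemma 3.3]{bmm}.

\begin{lem}\label{lem:basis}
Suppose that $n$ piecewise geodesic simple closed curves, any two of which meet in finitely many points, cut $S$ into $c$ components. Then some subfamily of at least $n-c+1$ curves has connected complement and is a partial basis.
\end{lem}

\begin{proof}
As long as the complement is disconnected, one of the curves has a subarc with different components on its two sides. Discarding this curve lowers the number of components. After at most $c-1$ steps we are left with curves $\alpha_1,\dots,\alpha_m$ whose complement is connected.

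Take a short segment crossing $\alpha_i$ at a point on no other curve, and join its ends in the complement. Suitably oriented, this closed curve $\beta_i$ has intersection number $1$ with $\alpha_i$ and $0$ with every other $\alpha_j$. So $x \mapsto (x\cdot\beta_1,\dots,x\cdot\beta_m)$ maps $H_1(S,\Z)$ onto $\Z^m$ and sends the $[\alpha_i]$ to the standard basis. Together with a basis of the kernel, the $[\alpha_i]$ form a basis of $H_1(S,\Z)$.
\end{proof}

\section{A counting argument}\label{sec:count}

The next lemma takes the place of the pruning algorithm of \cite[Section 4]{bmm}.

\begin{lem}\label{lem:count}
There is a partial basis of at least $|P|/3$ curves that lie over pairwise different arcs $\delta_p$ with $p \in P$.
\end{lem}

\begin{proof}
Give each edge of $\cG$ weight $1$ and each loop weight $2$. We claim that the arcs bordering a split face $F$ have total weight at least $3$. Recall that $F$ contains no cone point. If no loop borders $F$, then $F$ is the only face and all cone points lie on edges, so there are at least $g+1 \geq 3$ edges. If a loop borders $F$, then so does a second arc. Otherwise $F$ would be a hyperbolic disk bounded by a geodesic with one corner, of interior angle $\theta>0$, and the Gauss--Bonnet formula would give $\area(F) = -\pi-\theta<0$. This proves the claim.

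Let $s$ be the number of split faces. By Lemma \ref{lem:split} no arc borders two of them, so
\begin{equation}\label{eq:split}
3s \leq E+2L .
\end{equation}
There are $E+2L$ curves over the arcs of $\cG$, and they cut $S$ into $L+1+s$ components. Lemma \ref{lem:basis} selects from them a partial basis with connected complement. By \eqref{eq:split} and \eqref{eq:cover} its size is at least
\[
(E+2L)-(L+s) \;\geq\; E+L-\frac{E+2L}{3} \;=\; \frac{2E+L}{3} \;\geq\; \frac{|P|}{3}.
\]
A loop separates $\Sigma$, so the two curves over it together separate $S$. They are therefore not both selected.
\end{proof}

Each selected curve is simple and homologically non-trivial. It may thus be replaced by the simple closed geodesic in its free homotopy class, which has the same homology class and is no longer.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:count} with $P=W$ gives a partial basis $\alpha_1,\dots,\alpha_\kappa$ and distinct cone points $p_1,\dots,p_\kappa$ with $\ell(\alpha_k) \leq 4r_{p_k}$. Number them so that $r_{p_1} \leq \dots \leq r_{p_\kappa}$. Then at least $\kappa+1-k$ cone points satisfy $r_p \geq r_{p_k}$. Since $\frac{2g+2}{3} \leq \kappa \leq \frac{2g+4}{3}$, we have $\kappa+1-k \geq \frac{2g+5-3k}{3}>0$, and Lemma \ref{lem:arcs} yields
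\[
\ell(\alpha_k) \leq 4\log\left(\frac{4(g-1)}{\kappa+1-k}+2\right) \leq 4\log\left(\frac{12(g-1)}{2g+5-3k}+2\right). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fraction}]
Put $k = \lceil \lambda\cdot\frac23 g \rceil$ and $m=3k-2$, so that $1 \leq m < 2\lambda g+1$. Let $P$ consist of $m$ cone points with the smallest values of $r_p$, and let $r$ be the largest of these values. Lemma \ref{lem:count} gives a partial basis of $\lceil m/3 \rceil = k$ curves of length at most $4r$. At least $2g+3-m > 2g(1-\lambda)$ cone points satisfy $r_p \geq r$, so $4r \leq N(\lambda)$ by Lemma \ref{lem:arcs}.
\end{proof}

\section{Short vectors in the Jacobian}\label{sec:jac}

We end by passing from curves to lattice vectors, in the same way as \cite[Section 5]{bmm}. Identify the lattice of the Jacobian $J(S)$ with $H^1(S,\Z)$, where a class $v$ with harmonic representative $\sigma$ has $\|v\|^2 = \int_S \sigma\wedge\star\sigma$. Suppose that $v$ is Poincar\'e dual to a non-separating simple closed geodesic $\alpha$ having an embedded collar of width $w$ on each side. The estimate of Buser and Sarnak \cite{bs} states that
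\[
\|v\|^2 \leq \frac{\ell(\alpha)}{\pi-2\arcsin(1/\cosh w)} .
\]
By the Collar Theorem \cite[Theorem 4.1.1]{bu} one may take $\sinh w = 1/\sinh(\ell(\alpha)/2)$, that is, $1/\cosh w = \tanh(\ell(\alpha)/2)$. The bound is then increasing in $\ell(\alpha)$. As Poincar\'e duality is an isomorphism over $\Z$, Corollary \ref{cor:fraction} gives \cite[Theorem 1.4]{bmm} with our smaller value of $N(\lambda)$:

\begin{cor}\label{cor:jac}
Let $0<\lambda<1$ and let $S$ be a hyperelliptic hyperbolic surface of genus $g \geq 2$. The lattice of $J(S)$ has a basis in which at least $\lceil \lambda\cdot\frac23 g \rceil$ vectors $v$ satisfy
\[
\|v\|^2 \leq \frac{N(\lambda)}{\pi-2\arcsin\big(\tanh(N(\lambda)/2)\big)} .
\]
\end{cor}

\end{document}
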